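\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\pr}[1]{\mathbf{#1}}
\newcommand{\Out}{\mathfrak{L}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\wand}{\mathrel{-\!\!*}}
\newcommand{\later}{\mathop{\triangleright}\nolimits}
\newcommand{\always}{\mathop{\Box}\nolimits}
\newcommand{\upd}[1]{{\Rrightarrow}_{#1}\,}
\newcommand{\Sep}{\mathop{\mbox{\Large$\ast$}}}
\newcommand{\dwp}[2]{\kw{dwp}\;#1\;\{#2\}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\False}{\kw{False}}
\newcommand{\True}{\kw{True}}
\newcommand{\tunit}{\mathtt{unit}}
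\newcommand{\tint}{\mathtt{int}}
\newcommand{\tbool}{\mathtt{bool}}
\newcommand{\tref}{\mathtt{ref}\,}
\newcommand{\lo}{\mathsf{L}}
\newcommand{\hi}{\mathsf{H}}
\newcommand{\old}{\mathrm{inv}}

\title{Complete Reasoning about Non-Interference\\ for Fine-Grained Concurrent Programs and Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
Non-interference states that the observable behavior of a program does not depend on its secrets.
The separation logic SeLoC of Frumin, Krebbers and Birkedal proves timing-sensitive non-interference of higher-order concurrent programs, and can assign security types to untyped modules by manual proof.
Its main theorem says that such proofs are sound.

We strengthen this theorem to an equivalence.
For whole programs, we determine exactly when its premise is derivable, and give a weaker premise that is derivable if and only if the program is safe and non-interfering.
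For modules, we prove that a type can be assigned by manual proof if and only if every well-typed client of the module is safe and secure.
This holds for arbitrary untyped code and at all types, including interfaces that exchange callbacks and higher-order references.

The result for modules interprets reference types by a store typing kept in ghost state.
Some change is necessary: we show that the original interpretation is complete at types without references, and incomplete in general.
\end{abstract}

\section{Introduction}

\emph{Non-interference} requires that an attacker who watches the public behavior of a program learns nothing about its confidential inputs.
For concurrent programs this behavior includes timing, because a scheduler can turn a difference in timing into a difference in output.
A standard condition that accounts for this is the \emph{strong low-bisimulation} of Sabelfeld and Sands~\cite{SS}.

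Frumin, Krebbers and Birkedal~\cite{FKB} introduced SeLoC, a relational logic in Iris~\cite{Iris} that establishes this condition for a language with higher-order state and fine-grained concurrency.
Their main theorem says that a program is safe and secure if a certain \emph{double weakest precondition} is derivable.
They also interpret security types in the logic, so that a module that the type checker rejects can be given its type by hand and then linked with type-checked clients.

Soundness leaves two questions open.
First, does every secure program have a proof?
Second, if no well-typed client can make a module crash or leak, can the module be given its type?

Hostert \emph{et al.}~\cite{Hostert} recently developed a method for proving completeness of Iris-based program logics, and it can be adapted to the first question.
The second question is harder.
Its hypothesis concerns only clients that pass a weak type checker, whereas its conclusion concerns all arguments that satisfy a logical specification.
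These arguments may be untyped, may re-enter the module from many threads, and may share memory with it.
In addition, the specifications of stored callbacks become available only after a step of execution, and we cannot add steps to a module whose timing is being verified.

\smallskip\noindent\textbf{Contributions.}
We answer both questions.
\begin{itemize}
\item We give a premise, weaker than that of~\cite{FKB}, that is derivable exactly for the non-interfering programs.
The original premise is derivable exactly for the programs that stay non-interfering when an attacker writes to the public outputs (Theorem~\ref{thm:prog}, \S\ref{sec:prog}).
\item We change one clause of the logical relation and obtain our main result: \emph{semantic typing coincides with security under all well-typed clients, at every type} (Theorem~\ref{thm:main}, \S\ref{sec:types}).
\item We show that our relation types strictly more modules than the original one, and that the original one is complete at types without references (Theorem~\ref{thm:old}).
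\item We prove the main result through a game between the module and an attacker.
A failing play yields a well-typed attack, and the absence of failing plays yields a derivation (\S\ref{sec:complete}).
\end{itemize}
Completeness is relative in the sense of Cook~\cite{Cook}: as usual in Iris, true statements of the meta-logic may be used as pure assertions.
Our proofs are on paper and have not been mechanized.

\section{Motivating Examples}
\label{sec:examples}

Three examples show what a completeness theorem has to account for.

\subsection{Public outputs}
Let $h$ be a secret and $\mathit{out}$ a public location. The program
\[ \mathit{out}\gets 0;\ \kw{if}\ {!\mathit{out}}=0\ \kw{then}\ 0\ \kw{else}\ h \]
is safe and secure, but the soundness theorem of~\cite{FKB} does not apply to it.
A proof of its premise would remain valid next to a thread that executes $\mathit{out}\gets 1$, and that thread can cause $h$ to be returned.
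So the literal converse of the theorem is false.
We will let the proof own half of each output location.

\subsection{Publishing private state}
Consider the following module at the type $\tint^\hi\to(\tref\tint^\lo\to\tunit)\to\tunit$:
\[ \lambda h.\ \kw{let}\ r=\kw{ref}(h)\ \kw{in}\ \kw{fork}\{\kw{FAA}(r,1)\};\ \lambda f.\ r\gets 0;\ f\,r . \]
The reference $r$ first holds a secret, and is later cleared and handed to unknown code as a public reference.
The forked fetch-and-add may run before or after that moment.
A completeness proof must therefore let a thread access a location that another thread has published in the meantime.

\subsection{Aliasing at different types}
\label{sec:apart}
Let $\kw{crash}$ be the stuck expression $()\,()$, and define
\[ \mathit{apart}\eqdef\lambda r.\,\lambda s.\ \kw{if}\ r=s\ \kw{then}\ \kw{crash}\ \kw{else}\ (). \]
A well-typed client never has one location at two different reference types.
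So $\mathit{apart}$ is harmless at $\tref\rho\to\tref\rho'\to\tunit$ whenever $\rho\neq\rho'$.
We will see that the logical relation of~\cite{FKB} cannot always prove this.

\section{Preliminaries}

We recall the language, the security condition, and the logic of~\cite{FKB}.
Bold letters denote pairs, such as $\pr e=(e_1,e_2)$, with one component for each \emph{side} $k\in\{1,2\}$.
Operations on pairs act componentwise.

\subsection{Object language and scheduler semantics}
Values are closed, and are given by
\[ v ::= ()\mid n\mid\kw{true}\mid\kw{false}\mid\ell\mid(v,v)\mid\kw{inl}\,v\mid\kw{inr}\,v\mid\kw{rec}\ f\,x=e . \]
Expressions have the usual pure constructs, together with $\kw{fork}\{e\}$, $\kw{ref}(e)$, ${!e}$, $e\gets e'$, $\kw{CAS}$ and $\kw{FAA}$.
Evaluation is by value, and $K$ ranges over evaluation contexts.
As in the text of~\cite{FKB}, there are no arrays, so the only operations on locations are heap accesses and equality tests.
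We take a comparison, by $=$ or $\kw{CAS}$, to be stuck if an operand contains a closure (see Remark~\ref{rem:compare}).

A heap $\sigma$ is a finite map from an infinite set of locations to values.
A step has the form $(e,\sigma)\to(e'\vec f,\sigma')$, where $\vec f$ lists the forked thread, if there is one.
In~\cite{FKB} a fixed oracle chooses each fresh location as a function of the heap, which makes steps deterministic.
We call these \emph{oracle steps}.
A \emph{free step} may allocate any fresh location.
Reducibility is the same for both.
Steps are \emph{local}: if $e$ is reducible in $h$, then its free steps from $h\uplus h'$ are its free steps from $h$ that do not allocate in $\dom h'$, with $h'$ left unchanged.

A \emph{configuration} is a list of threads together with a heap.
Thread $0$ is the main thread.
Any thread may be scheduled, and forked threads are appended to the list.
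A thread is \emph{stuck} if it is neither a value nor reducible.

\subsection{Strong low-bisimulations}
Fix a finite set $\Out$ of output locations.
We write $\sigma_1\sim\sigma_2$ if each $\ell\in\Out$ holds the same integer in both heaps.
A \emph{strong low-bisimulation} is a symmetric and transitive relation on configurations with the following properties.
Related configurations have equally many threads and $\sim$-related heaps.
If both main threads are values, they are equal.
An oracle step of thread $t$ in one configuration is matched by an oracle step of thread $t$ in the other, and the results are related.
Two configurations are \emph{bisimilar} if some such relation contains them.

A \emph{program} is an expression that mentions no locations outside $\Out$.
Its free variables are its secrets, and $e[\vec\imath\,]$ denotes the result of substituting integers for them.

\begin{definition}
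Let $\vec\imath,\vec\jmath$ range over all inputs and $\sigma$ over all heaps with $\sigma\sim\sigma$. A program $e$ is
\begin{itemize}
\item \emph{safe} if no oracle run from $(e[\vec\imath\,],\sigma)$ reaches a stuck thread;
\item \emph{secure} if $(e[\vec\imath\,],\sigma)$ and $(e[\vec\jmath\,],\sigma)$ are bisimilar;
\item \emph{confined} if in no oracle run from $(e[\vec\imath\,],\sigma)$ the main thread returns a value that mentions a location outside $\Out$;
\item \emph{non-interfering} if it is safe, and $(e[\vec\imath\,],\sigma_1)$ and $(e[\vec\jmath\,],\sigma_2)$ are bisimilar whenever $\sigma_1\sim\sigma_2$.
\end{itemize}
\end{definition}

The first two notions are those of~\cite{FKB}.
The last one also treats the rest of the initial heap as secret.
For example, $\kw{ref}(0)$ is secure, but the address it returns depends on that part of the heap.
Theorem~\ref{thm:prog} shows that returning an address is the only difference.

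A \emph{paired run} executes two configurations under the same schedule.
An \emph{initial pair} of $e$ consists of $(e[\vec\imath\,],\sigma)$ and $(e[\vec\jmath\,],\sigma)$ with $\sigma:\Out\to\mathbb Z$.
A pair of configurations is \emph{bad} if the numbers of threads differ, or the heaps are not $\sim$-related, or some thread is stuck, or some thread is a value on exactly one side, or the main threads are different values.

\subsection{The logic}
\label{sec:logic}
We use Iris as presented in~\cite{Iris}, with the later modality $\later$, the persistence modality $\always$, invariants $\boxed{P}^{\,\mathcal N}$, and the update modality $\upd{\mathcal E,\mathcal E'}$ from mask $\mathcal E$ to mask $\mathcal E'$.
Opening an invariant gives its body under $\later$, and closing it requires no more than that.
Pure assertions, points-to assertions and first-order ghost state are \emph{timeless}: an update removes a $\later$ in front of them.
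We use standard ghost maps, whose authoritative part agrees with exclusive tokens $t\hookrightarrow x$, and growing sets and maps, whose members have persistent witnesses.
Derivations are generic in the ghost names.

The assertion $\mathit{SR}(\boldsymbol\sigma)$ is the authoritative copy of the two heaps.
Its fragments are the fractional points-to assertions $\ell\mapsto^q_k v$, where we omit $q=1$.
We write $\kw{heap}(\pr h)$ for full ownership of the heaps $h_1,h_2$ on their respective sides.

The assertion $\dwp{\pr e}{\Phi}$ is $\upd{\top,\top}\Phi(\pr e)$ if both expressions are values, and $\upd{\top,\top}\False$ if exactly one is.
Otherwise it is
\begin{align*}
\forall\boldsymbol\sigma.\ \mathit{SR}(\boldsymbol\sigma)\wand\upd{\top,\emptyset}\Big(&\kw{red}(\pr e,\boldsymbol\sigma)\ *\ \forall\text{ oracle steps }(\pr e,\boldsymbol\sigma)\to(\pr e'\vec{\pr f},\boldsymbol\sigma').\\
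&\upd{\emptyset,\emptyset}\later\upd{\emptyset,\top}\big(\mathit{SR}(\boldsymbol\sigma')*\dwp{\pr e'}{\Phi}*\kw{forks}(\vec{\pr f})\big)\Big).
\end{align*}
Here $\kw{red}$ says that both sides are reducible.
The assertion $\kw{forks}$ says that both sides fork equally many threads, and that $\dwp{\pr f}{\True}$ holds for a forked pair $\pr f$.

We use the following rules of~\cite{FKB}.
The connective $\kw{dwp}$ absorbs updates, admits framing, and is monotone in $\Phi$.
Two pure steps, or two forks, can be executed together.
Finally, the \emph{bind rule} derives $\dwp{\pr K[\pr e]}{\Phi}$ from $\dwp{\pr e}{\pr v.\ \dwp{\pr K[\pr v]}{\Phi}}$.
Define
\[
O^q_\ell\eqdef\exists n\in\mathbb Z.\ \ell\mapsto^q_1n*\ell\mapsto^q_2n,\qquad
I^q\eqdef\Sep_{\ell\in\Out}\boxed{O^q_\ell}^{\,\mathcal N.(\ell,\ell)},\qquad
\kw{NI}(e)\eqdef\forall\vec\imath,\vec\jmath.\ \dwp{(e[\vec\imath\,],e[\vec\jmath\,])}{\pr v.\ v_1=v_2}.
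\]
The main theorem of~\cite{FKB} states that $e$ is safe and secure if $I^1\vdash\kw{NI}(e)$ is derivable.

\section{Soundness and completeness for programs}
\label{sec:prog}

Let $H^1\eqdef I^1$ and $H^{1/2}\eqdef I^{1/2}*\Sep_{\ell\in\Out}O^{1/2}_\ell$.
Under $H^{1/2}$ the outputs must still agree after every step, but the proof can remember their contents.
A \emph{writer} is an expression $\ell_1\gets n_1;\dots;\ell_m\gets n_m;()$ with $\ell_i\in\Out$ and $n_i\in\mathbb Z$.

\begin{theorem}[Programs]
\label{thm:prog}
For every program $e$ the following are equivalent:
\begin{enumerate}
\item $H^{1/2}\vdash\kw{NI}(e)$ is derivable;
\item $e$ is non-interfering;
\item $e$ is safe, secure and confined.
\end{enumerate}
Moreover, $I^1\vdash\kw{NI}(e)$ is derivable if and only if $\kw{fork}\{w\};e$ is non-interfering for every writer $w$.
\end{theorem}

We first derive two rules (\S\ref{sec:rules}), and then prove soundness (\S\ref{sec:adequacy}) and completeness (\S\ref{sec:progcomplete}).

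\subsection{Two derived rules}
\label{sec:rules}
Our completeness proofs use $\kw{dwp}$ only through the rules of \S\ref{sec:logic}, its clause for values, and the next lemma.

\begin{lemma}
\label{lem:rules}
Suppose that neither component of $\pr e$ is a value.
\begin{itemize}
\item (\textsc{step}) The assertion $\dwp{\pr e}{\Phi}$ follows from
\begin{align*}
\upd{\top,\emptyset}\exists\pr h.\ &\kw{heap}(\pr h)*\kw{red}(\pr e,\pr h)*\forall\text{ free steps }(\pr e,\pr h)\to(\pr e'\vec{\pr f},\pr h').\\
&\kw{heap}(\pr h')\wand\later\upd{\emptyset,\top}\big(\dwp{\pr e'}{\Phi}*\kw{forks}(\vec{\pr f})\big).
\end{align*}
\item (\textsc{later}) $\later Q*\dwp{\pr e}{\Phi}\vdash\dwp{\pr e}{\pr v.\ Q*\Phi(\pr v)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Unfold $\kw{dwp}$ once.
For \textsc{step}, the assertions $\mathit{SR}(\boldsymbol\sigma)$ and $\kw{heap}(\pr h)$ give $h_k\subseteq\sigma_k$.
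By locality $e_k$ is reducible in $\sigma_k$, and its oracle step extends a free step from $h_k$.
That step changes an owned location, allocates a fresh one, or leaves the heap alone.
So $\mathit{SR}$ and $\kw{heap}$ can be updated together, and the premise applies.
For \textsc{later}, the $\later$ in the definition removes the one on $Q$, and we frame $Q$ around the rest of the execution.
\end{proof}

\subsection{Soundness}
\label{sec:adequacy}
Let $\Phi_0(\pr v)\eqdef(v_1=v_2)$, and $\Phi_t(\pr v)\eqdef\True$ for $t>0$.
The next proof follows that of~\cite{FKB}.
We count the laters for use in Theorem~\ref{thm:old}.

\begin{lemma}
\label{lem:adequacy}
Let $q\in\{1/2,1\}$.
Suppose that a paired oracle run of length $m$ leads from $(e[\vec\imath\,],\sigma_1)$ and $(e[\vec\jmath\,],\sigma_2)$, with $\sigma_1\sim\sigma_2$, to a bad pair.
Then $\later^n\False*H^q\vdash\kw{NI}(e)$ is not derivable for any $n>3m+2$.
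Consequently, if $H^q\vdash\kw{NI}(e)$ is derivable, then $e$ is non-interfering.
\end{lemma}
\begin{proof}
For a pair of configurations with threads $\pr e_t$ and heaps $\boldsymbol\sigma$, let $W\eqdef\mathit{SR}(\boldsymbol\sigma)*I^q*\Sep_t\dwp{\pr e_t}{\Phi_t}$.
Let $W\eqdef\False$ if the numbers of threads differ.
By the definition of $\kw{dwp}$, a paired step gives $W\vdash\upd{\top,\emptyset}\later\upd{\emptyset,\top}W'$, where $W'$ belongs to the next pair.
For a bad pair, $W\vdash\upd{\top,\emptyset}\False$.
This follows by opening $I^q$ if the heaps are not $\sim$-related, and from the definitions of $W$ and $\kw{dwp}$ otherwise.

Suppose that the entailment is derivable.
Allocating the ghost heaps and $H^q$, we obtain
\[ \later^n\False\vdash\upd{\top,\top}(\upd{\top,\emptyset}\later\upd{\emptyset,\top})^m\,\upd{\top,\emptyset}\False . \]
As in the adequacy proof of Iris~\cite{Iris}, allocate world satisfaction and unfold the updates.
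Each becomes a basic update followed by a modality that implies $\later$, and basic updates can be dropped in front of $\later^j\False$.
Hence $\later^n\False\vdash\later^{3m+2}\False$, which fails in the step-indexed model when $n>3m+2$.

For the last claim, relate two configurations if no paired oracle run leads from them to a bad pair.
By the first claim, this relation contains all the required starting pairs.
Related configurations never reach a stuck thread, so $e$ is safe.
The relation is symmetric and matches steps, since a thread that can step on one side is neither a value nor stuck on the other.
It is also transitive: the middle configuration can follow any schedule of the outer two, oracle steps are deterministic, and not being bad is transitive.
So it is a strong low-bisimulation.
\end{proof}

\subsection{Completeness}
\label{sec:progcomplete}

\begin{lemma}
\label{lem:rename}
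If a program is safe, secure and confined, then no paired free run leads from an initial pair to a bad pair.
\end{lemma}
\begin{proof}
Consider one side of such a run.
Every location that occurs in a configuration is allocated.
By induction on the run, some permutation $\pi$ of locations that fixes $\Out$ pointwise maps the current configuration to the one that oracle steps reach under the same schedule.
Indeed, steps commute with permutations, and if the free run allocates $\ell$ where the oracle chooses $\ell'$, we compose $\pi$ with the transposition of the fresh locations $\pi\ell$ and $\ell'$.

By confinement, $\pi$ fixes the result of the main thread, if there is one.
So renaming both sides of a bad pair gives a bad pair that is reached by a paired oracle run.
By safety it has no stuck thread.
By security and determinism it is bisimilar, which excludes the other ways of being bad.
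\end{proof}

An \emph{overwrite} sets an output location to the same integer on both sides.
The next lemma adapts the method of Hostert \emph{et al.}~\cite{Hostert}.

\begin{lemma}
\label{lem:progcomplete}
Let $q\in\{1/2,1\}$.
Call a pair \emph{reachable} if it arises from an initial pair of $e$ by paired free steps and, when $q=1$, overwrites.
If no reachable pair is bad, then $H^q\vdash\kw{NI}(e)$ is derivable.
\end{lemma}
\begin{proof}
Fix the inputs.
Allocate an invariant stating that, for some reachable pair, we own the authoritative ghost map $t\mapsto\pr e_t$ of its threads and the points-to assertions for its heaps outside $\Out$.
If $q=1/2$, the invariant also holds half of each output location, with the contents that it has in the pair.
An initial pair establishes the invariant.

We prove $t\hookrightarrow\pr e\wand\dwp{\pr e}{\Phi_t}$ for all $t$ and $\pr e$ by L\"ob induction.
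The invariant shows that $\pr e$ is thread $t$ of a pair that is not bad.
So either both components are values and satisfy $\Phi_t$, or neither is a value.
In the second case, apply \textsc{step} and open our invariant and $I^q$.
If $q=1/2$, the two halves of each output agree.
If $q=1$, apply overwrites to the recorded pair so that its outputs have the contents found in $I^1$.
Either way we own both heaps of a reachable pair, and $\pr e$ is reducible in them.

Any two free steps lead to another reachable pair.
It is not bad, so both sides fork equally many threads and the outputs still agree.
Update the ghost map, close the invariants, and apply the induction hypothesis to thread $t$ and to the forked thread.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prog}]
Lemma~\ref{lem:adequacy} gives (1)$\Rightarrow$(2), and Lemmas~\ref{lem:rename} and~\ref{lem:progcomplete} give (3)$\Rightarrow$(1).
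For (2)$\Rightarrow$(3), only confinement needs proof.
Call a location \emph{live} in a run if it is an output or was allocated in the run.
By induction, the threads and the contents of live locations mention only live locations.
Suppose that a run from $\sigma$ returns a value that mentions $\ell\notin\Out$.
Then $\ell\notin\dom\sigma$.
By (2), the run from $\sigma[\ell\mapsto0]$ under the same schedule returns the same value.
But $\ell$ is not live in that run, a contradiction.

Now suppose $I^1\vdash\kw{NI}(e)$.
The assignments of a writer $w$ are verified by opening $I^1$.
Hence $I^1\vdash\kw{NI}(\kw{fork}\{w\};e)$, and Lemma~\ref{lem:adequacy} applies.
Conversely, suppose that $I^1\vdash\kw{NI}(e)$ is not derivable.
By Lemma~\ref{lem:progcomplete}, some run of $e$ with overwrites reaches a bad pair.
Let $w$ list these overwrites.
By scheduling $w$ at the corresponding moments, $\kw{fork}\{w\};e$ reaches a bad pair without overwrites.
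By Lemma~\ref{lem:rename} and (2)$\Rightarrow$(3), that program is not non-interfering.
\end{proof}

\section{Type system and logical relations}
\label{sec:types}

Types are given by the following grammar, with labels $\chi\in\{\lo,\hi\}$:
\[ \tau,\rho::=\tunit\mid\tint^\chi\mid\tbool^\chi\mid\tau\times\tau\mid\tref\tau\mid\tau\to\tau . \]
In~\cite{FKB} arrows also carry a label, which is interpreted by stamping it on the result type.
We treat a labeled arrow as an abbreviation for the stamped one.

We use the typing rules of~\cite{FKB}.
They are the simply typed rules for functions, references, $\kw{FAA}$ and $\kw{fork}$, with subtyping induced by $\lo\sqsubseteq\hi$ and with invariant reference types.
Literals have any label, arithmetic joins labels, and outputs have type $\tref\tint^\lo$.
A conditional needs a low guard, unless its branches are values or variables of a type built from $\tunit$, $\tint^\hi$, $\tbool^\hi$ and products.
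We include the standard rules for pairs, projections and integer equality (which joins labels), and the rules
\[
\frac{\Gamma\vdash e:\tunit}{\Gamma\vdash\kw{isunit}(e):\tunit}
\qquad\qquad
\frac{\Gamma\vdash e:\tref\rho\qquad\Gamma\vdash e':\tref\rho'}{\Gamma\vdash e=e':\tbool^\lo}
\]
where $\kw{isunit}(e)\eqdef\kw{if}\ e=()\ \kw{then}\ ()\ \kw{else}\ \kw{crash}$ is the match against $()$.
These two rules are not listed in~\cite{FKB}.
They let clients inspect values of unit and reference type.
Without the first, for instance, no client could notice that a module returns $5$ at type $\tunit$.

\subsection{Logical relations model}
A \emph{cell} is a triple $c=(\ell_1,\ell_2,\rho)$, whose components we write $c_1$, $c_2$ and $\rho_c$.
Let $S_0\eqdef\{(\ell,\ell,\tint^\lo)\mid\ell\in\Out\}$.
We keep a growing finite set $R$ of cells in ghost state, with authoritative part $\kw{regs}(R)$ and persistent, timeless witnesses $\kw{reg}(c)$ of membership.
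Types are interpreted by persistent predicates:
\begin{align*}
\sem{\tunit}(\pr v)&\eqdef v_1=v_2=()\\
\sem{\tint^\chi}(\pr v)&\eqdef v_1,v_2\in\mathbb Z*(\chi=\lo\Rightarrow v_1=v_2)\qquad\text{(likewise for $\tbool^\chi$)}\\
\sem{\rho\times\rho'}(\pr v)&\eqdef\exists\pr w,\pr w'.\ \pr v=(\pr w,\pr w')*\sem\rho(\pr w)*\sem{\rho'}(\pr w')\\
\sem{\rho\to\rho'}(\pr v)&\eqdef\always\forall\pr w.\ \sem\rho(\pr w)\wand\dwp{(\pr v\,\pr w)}{\sem{\rho'}}\\
\sem{\tref\rho}(\pr v)&\eqdef v_1,v_2\in\mathit{Loc}*\kw{reg}(v_1,v_2,\rho).
\end{align*}
The contents of the registered cells are governed by a persistent assertion $J$, which uses a new name space $\mathcal N'$:
\begin{align*}
\kw{cell}(c)&\eqdef\exists\pr w.\ c_1\mapsto_1w_1*c_2\mapsto_2w_2*\sem{\rho_c}(\pr w)\\
J&\eqdef I^1*\Big(\Sep_{c\in S_0}\kw{reg}(c)\Big)*\boxed{\textstyle\exists R\supseteq S_0.\ \kw{regs}(R)*\Sep_{c\in R\setminus S_0}\kw{cell}(c)}^{\,\mathcal N'}\\
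\Gamma\models e:\tau&\eqdef\forall\gamma.\ J*\sem\Gamma(\gamma)\wand\dwp{(\gamma_1e,\gamma_2e)}{\sem\tau}.
\end{align*}
Here $\gamma$ maps variables to pairs of values, and $\sem\Gamma(\gamma)$ says that each pair is related at its type.
From $I^1$ we can allocate $J$, with $R=S_0$.
For $c\in S_0$ the assertion $\kw{cell}(c)$ is equivalent to $O^1_{c_1}$.
So \emph{opening $J$}, that is, all of its invariants, gives $\kw{regs}(R)$ and $\later\kw{cell}(c)$ for every $c\in R$.

Only the clause for references differs from~\cite{FKB}.
There, $\kw{reg}(c)$ is replaced by the invariant $\boxed{\kw{cell}(c)}^{\,\mathcal N.(c_1,c_2)}$, and $J$ by $I^1$.
We write $\sem\tau_\old$ and $\models_\old$ for that version.

\begin{proposition}[Fundamental property]
\label{prop:fund}
If $\Gamma\vdash e:\tau$, then $\Gamma\models e:\tau$ and $\Gamma\models_\old e:\tau$ are derivable.
\end{proposition}
\begin{proof}
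By induction on the typing derivation.
For $\models_\old$, the rules of~\cite{FKB} are treated there.
The cases that do not involve references use only persistence of $\sem{\tref\rho}$, so they carry over to $\models$.
Pairs, projections, integer equality and $\kw{isunit}$ follow by pure steps.

For $\models$, the outputs are registered in $J$.
After an allocation, we register the new cell and move its points-to assertions into $J$.
For a load, store or $\kw{FAA}$, we apply \textsc{step} and open $J$.
The witness $\kw{reg}(c)$ gives $c\in R$, hence the points-to assertions, and for $\kw{FAA}$ also the timeless fact that the contents are integers.
The step removes the $\later$ from the relation between the old contents, and the new contents are again related.

For reference equality, we need that two cells have the same left location iff they have the same right location.
For $\models$, open $J$: full points-to assertions are exclusive, so distinct cells of $R$ differ on both sides.
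For $\models_\old$, distinct pairs of locations have disjoint name spaces, so we open both invariants and argue in the same way.
\end{proof}

\subsection{Completeness of typing via manual proof}
A \emph{module} with interface $(\Gamma,\tau)$ is any expression $e$ with free variables in $\Gamma=x_1:\tau_1,\dots,x_n:\tau_n$ and locations in $\Out$.
It need not be typeable.
Put $\hat e\eqdef\lambda x_1.\cdots\lambda x_n.\,\lambda\_.\,e$ and $\hat\tau\eqdef\tau_1\to\dots\to\tau_n\to\tunit\to\tau$.

\begin{definition}
A \emph{client} is an expression $C$ with $\vec y:\tint^\hi,\ \mathit{lib}:\hat\tau\vdash C:\tint^\lo$ for some $\vec y$.
The module $e$ is \emph{contextually secure} at $(\Gamma,\tau)$ if $C[\hat e/\mathit{lib}]$ is safe and secure for every client $C$.
\end{definition}

In that case $C[\hat e/\mathit{lib}]$ is also confined, because safety of the client $C+0$ forces its results to be integers.

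\begin{theorem}[Modules]
\label{thm:main}
For every module $e$ and interface $(\Gamma,\tau)$, the judgment $\Gamma\models e:\tau$ is derivable if and only if $e$ is contextually secure at $(\Gamma,\tau)$.
\end{theorem}
\begin{proof}
Suppose that $\Gamma\models e:\tau$ is derivable.
Pure steps give $J\vdash\sem{\hat\tau}(\hat e,\hat e)$.
By Proposition~\ref{prop:fund}, $J\vdash\kw{NI}(C[\hat e/\mathit{lib}])$ for every client $C$.
Allocate $J$ from $I^1$ and apply Lemma~\ref{lem:adequacy}.
The converse follows from Propositions~\ref{prop:attack} and~\ref{prop:derive} in \S\ref{sec:complete}.
\end{proof}

One consequence makes no mention of the logic: contextual security is preserved by linking untyped modules with each other.
For instance, if $e$ and $e'$ are contextually secure at $(\Gamma,\rho\to\tau)$ and $(\Gamma,\rho)$, then $e\,e'$ is contextually secure at $(\Gamma,\tau)$, by the bind rule.

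\subsection{The original interpretation of references}

\begin{theorem}
\label{thm:old}
If $\Gamma\models_\old e:\tau$ is derivable, then so is $\Gamma\models e:\tau$.
The converse holds if $\Gamma$ and $\tau$ contain no reference types, and fails in general.
\end{theorem}
\begin{proof}
The soundness argument for Theorem~\ref{thm:main} also applies to $\models_\old$.
So $\Gamma\models_\old e:\tau$ implies contextual security, and hence $\Gamma\models e:\tau$.
At types without references the two interpretations are identical, and the converse follows by allocating $J$ from $I^1$.

For the counterexample, let $\rho_0\eqdef\tint^\lo$, $\rho'_0\eqdef\tbool^\lo$, $\rho_{n+1}\eqdef\tref\rho_n$ and $\rho'_{n+1}\eqdef\tref\rho'_n$.
Consider $\mathit{apart}$ from \S\ref{sec:apart} at the type
\[ \tau_n\eqdef\tref(\tunit\to\rho_n)\to\tref(\tunit\to\rho'_n)\to\tunit . \]
We have $\models\mathit{apart}:\tau_n$.
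Its arguments are distinct cells, so opening $J$ shows that the test is false on both sides.

Suppose that $\models_\old\mathit{apart}:\tau_n$ is derivable.
Invariants are contractive in their bodies~\cite{Iris}, so $\later(\sem\rho_\old=\sem{\rho'}_\old)$ entails $\sem{\tref\rho}_\old=\sem{\tref\rho'}_\old$.
By induction, $\later^n\False\vdash\sem{\rho_n}_\old=\sem{\rho'_n}_\old$.
Thus under $\later^n\False$ the two argument types in $\tau_n$ have equal interpretations.
Let
\[ p\eqdef\kw{let}\ r=\kw{ref}(\kw{rec}\ f\,x=f\,x)\ \kw{in}\ \mathit{apart}\ r\ r . \]
The allocation is well typed at the first argument type, so Proposition~\ref{prop:fund} yields $\later^n\False*I^1\vdash\kw{NI}(p)$.
But $p$ gets stuck after a number of steps that does not depend on $n$.
For large $n$ this contradicts Lemma~\ref{lem:adequacy}.
\end{proof}

\section{Completeness}
\label{sec:complete}

Fix a module $e$ with interface $(\Gamma,\tau)$.
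We define a game in which an attacker interacts with two copies of $e$ (\S\ref{sec:game}).
From a failing play we construct a client (\S\ref{sec:attack}), and from the absence of failing plays we construct a derivation (\S\ref{sec:derive}).

\subsection{The interface game}
\label{sec:game}

\paragraph*{Names}
Functions of the attacker are represented by \emph{names} $\alpha$.
Each name has an arrow type $\varphi_\alpha$, and there are infinitely many names of each arrow type.
Names are values.
They behave like closures, except that $\alpha\,v$ does not reduce.
A closed expression with names is a value, a \emph{callback} $K[\alpha\,v]$ to $\alpha$, or otherwise \emph{internal}.
A pair of expressions is \emph{mismatched} unless both are values, both are callbacks to the same name, or both are internal.

\begin{lemma}
\label{lem:names}
Let $e'$ be internal, and let $\theta$ replace all names by values without names.
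\begin{enumerate}
\item If $e'$ is reducible in $h$, then $\theta e'$ is reducible in $\theta h$, and its free steps are the $\theta$-images of those of $(e',h)$.
\item If $e'$ is not reducible in $h$, its locations are in $\dom h$, and $\theta$ maps names to closures, then $\theta e'$ is stuck in every extension of $\theta h$.
\end{enumerate}
\end{lemma}
\begin{proof}
The expression $e'$ decomposes uniquely into an evaluation context and an operation applied to values, and $\theta$ preserves this decomposition.
The operation is not the application of a name.
If it succeeds, it only copies or discards names, which gives (1).
If it fails, an operand or the accessed content has the wrong form.
This remains so when names become closures and the heap grows, which gives (2).
\end{proof}

\paragraph*{Leaves}
We define when a pair of values \emph{fits} a type, and what its \emph{leaves} are.
At $\tunit$, $\tint^\chi$ and $\tbool^\chi$, it fits if it satisfies the (pure) interpretation of the type, and it has no leaves.
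At a product, both values must be pairs whose components fit, and the leaves are those of the components.
At $\tref\rho$, both values must be locations, and the leaf is the cell $(v_1,v_2,\rho)$.
At an arrow type $\varphi$, every $\pr v$ fits, and the leaf is the \emph{function} $(\pr v,\varphi)$.
For values without names, induction on $\rho$ gives
\begin{equation}
\label{eq:leaves}
\sem\rho(\pr v)\ \dashv\vdash\ (\pr v\text{ fits }\rho)*\Sep_{\text{cell leaves }c}\kw{reg}(c)*\Sep_{\text{function leaves }(\pr u,\varphi)}\sem\varphi(\pr u).
\end{equation}

\paragraph*{Positions}
A \emph{position} $G=(T,\pr h,S,N,E)$ consists of the following finite data:
\begin{itemize}
\item a map $T$ from thread identifiers to entries $\kw{run}(\pr e,\kappa)$ or $\kw{wait}(\pr K,\alpha,\kappa)$, where $\kappa$ is a result type, or $\bullet$ for a thread that the module has forked;
\item the \emph{private} heaps $\pr h$, and a set $S$ of \emph{shared} cells;
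\item the set $N$ of names in use, and a set $E$ of functions that the attacker has received.
\end{itemize}
Let $S_k\eqdef\{c_k\mid c\in S\}$ and $D_k\eqdef\dom h_k\cup S_k$.
Positions must be \emph{separated}: for each $k$, the map $c\mapsto c_k$ is injective on $S$, and $S_k\cap\dom h_k=\emptyset$.
The contents of shared cells are not recorded, because the attacker will choose them before each step.

Values cross the interface in two ways.
\begin{itemize}
\item To \emph{import} at $\rho$, the attacker chooses a \emph{pattern} $\pr a$ of type $\rho$.
This is a pair that fits $\rho$ and whose function leaves are $((\alpha,\alpha),\varphi_\alpha)$ for distinct names $\alpha$.
These names must be outside $N$, and are added to it.
The cell leaves are added to $S$, and must be chosen so that the position stays separated.
\item To \emph{export} $\pr v$ at $\rho$, we \emph{fail} if $\pr v$ does not fit $\rho$.
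Otherwise we add the function leaves to $E$ and treat each cell leaf $c$ in turn.
If $c\in S$, nothing happens.
If $c_k\in\dom h_k$ for both $k$, we remove these locations from the private heaps, add $c$ to $S$, and export their former contents at $\rho_c$.
In all other cases we fail with a \emph{clash}.
The recursion terminates because the type decreases.
\end{itemize}

\paragraph*{Moves}
An \emph{initial position} arises from the position with $S=S_0$ and all other components empty, by importing a pattern for each variable of $\Gamma$.
It has one entry $\kw{run}(\pr e,\tau)$, where $e_k$ is $e$ with the $k$-th components of the patterns substituted.
The attacker then chooses among the following moves.
\begin{itemize}
\item \textsc{call}. For $(\pr v,\rho\to\rho')\in E$, import $\pr a$ at $\rho$ and add an entry $\kw{run}(\pr v\,\pr a,\rho')$.
\item \textsc{return}. Remove an entry $\kw{run}(\pr v,\kappa)$ in which both sides are values. Export $\pr v$ at $\kappa$, unless $\kappa=\bullet$.
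\item \textsc{callback}. Replace $\kw{run}(\pr K[\alpha\,\pr v],\kappa)$ by $\kw{wait}(\pr K,\alpha,\kappa)$, and export $\pr v$ at the argument type of $\varphi_\alpha$.
\item \textsc{resume}. Import $\pr a$ at the result type of $\varphi_\alpha$, and replace $\kw{wait}(\pr K,\alpha,\kappa)$ by $\kw{run}(\pr K[\pr a],\kappa)$.
\item \textsc{reduce}. Choose an entry $\kw{run}(\pr e,\kappa)$ with both sides internal, and let $S^\circ$ be the current $S$.
For each $c\in S^\circ$ import a pattern at $\rho_c$.
These patterns form heaps $s_k$ with domain $S^\circ_k$.
Fail if some $e_k$ is not reducible in $h_k\uplus s_k$.
Otherwise choose free steps
\[ (e_k,h_k\uplus s_k)\to(e'_k\vec f_k,h'_k\uplus s'_k),\qquad\dom s'_k=\dom s_k, \]
that do not allocate in the enlarged $S_k$.
Fail if exactly one side forks.
Otherwise replace $\pr h$ by $\pr h'$ and $\pr e$ by $\pr e'$, and add $\kw{run}(\pr f,\bullet)$ for a forked pair $\pr f$.
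Then, for each $c\in S^\circ$, export its contents in $\pr s'$ at $\rho_c$.
\item \textsc{mismatch}. If there is an entry $\kw{run}(\pr e,\kappa)$ with $\pr e$ mismatched, fail.
\end{itemize}
A \emph{play} is a finite sequence of moves from an initial position.
A position is \emph{reachable} if some play ends in it.
Throughout a play, also within a move, every name that occurs is in $N$, and every location that occurs on side $k$ is in $D_k$.

\subsection{Constructing a client}
\label{sec:attack}

Our client is a straight-line script.
It needs no synchronization, because we only have to exhibit one bad schedule.

A \emph{script} is a well-typed client prefix $\kw{let}\ z_1=t_1\ \kw{in}\cdots\kw{let}\ z_m=t_m\ \kw{in}\ [\cdot]$.
A \emph{scene} is a script, linked with $\hat e$, together with a paired free run from an initial pair that brings both main threads to the hole.
This run does not depend on what is placed in the hole.
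The client \emph{holds} $\pr v$ at $\rho$ if some variable or literal of type $\rho$ denotes $v_k$ on side $k$.
It holds a cell $c$ if it holds $(c_1,c_2)$ at $\tref\rho_c$ and both locations are allocated.

A scene can be extended by running other threads, or by appending a $\kw{let}$ and running it.
It can also be extended with a new secret $y$, whose two values are arbitrary.
So the client can hold any two integers at $\tint^\hi$ and, through $y=0$, any two Booleans at $\tbool^\hi$.
The client \emph{wins} if the script can be completed to a client whose run continues to a bad pair.
By Lemma~\ref{lem:rename}, $e$ is then not contextually secure.

Each type $\rho$ has a closed \emph{default} expression $d_\rho$.
At base types it is a literal, and
\[ d_{\rho\times\rho'}\eqdef(d_\rho,d_{\rho'}),\qquad d_{\tref\rho}\eqdef\kw{ref}(d_\rho),\qquad d_{\rho\to\rho'}\eqdef\lambda\_.\,d_{\rho'} . \]
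Defaults terminate in lock-step, and their only effect is allocation.
We omit the subscript when typing determines it.

\begin{lemma}
\label{lem:tests}
The client wins if it holds
\begin{enumerate}
\item a pair at a type that the pair does not fit, or
\item two distinct cells that have the same location on some side.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Project down to a component $z$ at which fitting fails.
If a value has the wrong form, then the appropriate one of $\kw{isunit}(z)$, $z+0$, $\kw{if}\ z\ \kw{then}\ 0\ \kw{else}\ 0$, $\kw{fst}\,z$ and ${!z}$ gets stuck.
Otherwise two low integers or Booleans differ, and the client returns $z$ or $\kw{if}\ z\ \kw{then}\ 1\ \kw{else}\ 0$.

(2) Let $x:\tref\rho$ and $x':\tref\rho'$ denote the cells.
If their locations differ on the other side, then $x=x'$ gives a pair that does not fit $\tbool^\lo$.
Otherwise $\rho\ne\rho'$.
A \emph{cast} is a typed function that the client can write and that returns its argument unchanged on both sides, in lock-step and without forking.
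The functions $\lambda z.\,x\gets z;{!x'}$ and $\lambda z.\,x'\gets z;{!x}$ are casts between $\rho$ and $\rho'$.
We show by induction on types that casts in both directions between distinct types suffice to win.

If the outermost constructors differ, then one of the types is not an arrow.
Cast the default of the other type to it, and apply (1).
If the types are the same base type with different labels, cast two different high values to the low type, and apply (1).
Otherwise the types have the same constructor and differ in a component.
From a cast $u$ between them we obtain casts between the components:
\begin{align*}
\text{products:}\quad&\lambda z.\,\kw{fst}(u\,(z,d))\quad\text{and}\quad\lambda z.\,\kw{snd}(u\,(d,z))\\
\text{references:}\quad&\lambda z.\,{!(u\,(\kw{ref}(z)))}\\
\text{results:}\quad&\lambda z.\,u\,(\lambda\_.\,z)\,d\\
\text{arguments:}\quad&\lambda z.\,\kw{let}\ r=\kw{ref}(d)\ \kw{in}\ u\,(\lambda y.\,r\gets y;d)\,z;\ {!r}.
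\end{align*}
The last construction reverses the direction.
Since both directions are available, the induction hypothesis applies.
\end{proof}

\begin{proposition}
\label{prop:attack}
If some play fails, then $e$ is not contextually secure.
\end{proposition}
\begin{proof}
Let $X$ be the finite set of locations that occur in the play, including $\Out$.
The client allocates all its auxiliary references outside $X$, at the same location on both sides.
It implements a name $\alpha$ of type $\rho\to\rho'$ by the \emph{stub}
\[ \theta\alpha\eqdef\lambda x.\ \mathit{hit}_\alpha\gets1;\ \mathit{arg}_\alpha\gets x;\ {!\mathit{res}_\alpha}, \]
where $\mathit{hit}_\alpha$, $\mathit{arg}_\alpha$ and $\mathit{res}_\alpha$ are fresh auxiliary references with content types $\tint^\lo$, $\rho$ and $\rho'$.
A scene with heaps $\boldsymbol\sigma$ \emph{realizes} a position if:
\begin{itemize}
\item $\theta h_k\subseteq\sigma_k$ and $\dom\sigma_k\cap X=D_k$;
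\item the client holds the cells of $S$, the $\theta$-images of the functions of $E$ at their types, and the references of the stubs;
\item each entry has its own thread, which is $r\gets\theta\pr e$ for $\kw{run}(\pr e,\kappa)$ and $r\gets(\theta\pr K)[{!\mathit{res}_\alpha}]$ for $\kw{wait}(\pr K,\alpha,\kappa)$.
Here $r$ is an auxiliary reference that the client holds at $\tref\kappa$.
If $\kappa=\bullet$, the assignment to $r$ is absent.
\end{itemize}
We realize the positions of the play in order, and show that the client wins at the failure.

\paragraph*{Imports}
The client can come to hold $\theta\pr a$ for any imported pattern $\pr a$.
It uses literals and secrets at base types, and creates a stub for each new name.
It already holds the cells of $S$.
For a new cell $c$ it runs $\kw{ref}(d_{\rho_c})$ and allocates $c_k$ on side $k$.
This location is fresh, because separation gives $c_k\in X\setminus D_k$.

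\paragraph*{Exports}
If the client holds $\theta\pr v$ at $\rho$, it follows the export of $\pr v$ by projections and loads.
If a pair does not fit, then neither does its $\theta$-image, and Lemma~\ref{lem:tests}(1) applies.
At a clash, $c\notin S$ and some $c_k$ is not private.
Since $c_k\in D_k$, it belongs to a cell of $S$, and Lemma~\ref{lem:tests}(2) applies.

\paragraph*{Calls and returns}
For the initial position, the client imports the patterns as $a_1,\dots,a_n$, allocates $r$, and forks $r\gets\mathit{lib}\ a_1\cdots a_n\,()$.
We run that thread through the $\beta$-steps of $\hat e$.
For \textsc{call}, it likewise imports the argument and forks the application.
For \textsc{return} with $\kappa\neq\bullet$, the thread stores its result, and the client loads $r$ and exports.
For \textsc{callback}, we run the thread through the stub until it is about to load $\mathit{res}_\alpha$, and the client loads $\mathit{arg}_\alpha$ and exports.
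For \textsc{resume}, the client imports the pattern and stores it in $\mathit{res}_\alpha$, and we run the waiting thread for one step.

\paragraph*{Reductions}
The client imports the patterns and stores them in the cells of $S^\circ$, so that $\theta(h_k\uplus s_k)\subseteq\sigma_k$.
If some $e_k$ is not reducible, then its thread is stuck by Lemma~\ref{lem:names}(2).
Otherwise, by Lemma~\ref{lem:names}(1) and locality, the thread can take the images of the chosen steps, since a newly allocated location lies in $X\setminus D_k$.
If exactly one side forks, the resulting pair is bad.
If not, the client loads the cells of $S^\circ$ and exports their contents.

\paragraph*{Mismatches}
Suppose that one side is a value and the other is internal.
If $\kappa=\bullet$, the pair is bad.
Otherwise the first side becomes a value in one step, while the second is stuck or does not become a value, so we also reach a bad pair.

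In the remaining case, one side is a callback to some $\alpha$ and the other is not a callback to $\alpha$.
The client sets $\mathit{hit}_\alpha$ to $0$, and we run the thread for two steps.
If this is impossible, we have reached a bad pair.
On the first side, these steps set $\mathit{hit}_\alpha$ to $1$.
By construction, outside the main thread, $\mathit{hit}_\alpha$ occurs in threads and stored values only inside copies of the stub $\theta\alpha$.
Moreover, $\alpha$ is the only value of the position whose image is that stub, since $\mathit{hit}_\alpha\notin X$.
So on the other side the first step does not apply the stub, and neither step can access $\mathit{hit}_\alpha$.
The client returns ${!\mathit{hit}_\alpha}$ and wins.
\end{proof}

\subsection{Constructing a derivation}
\label{sec:derive}

\begin{proposition}
\label{prop:derive}
If no play fails, then $\Gamma\models e:\tau$ is derivable.
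\end{proposition}

We assume throughout this subsection that no play fails.
From now on $\theta$ and $\eta$ are finite maps from names to \emph{pairs} of arbitrary name-free values, and they act on side $k$ through their $k$-th components.
Put $\sem\bullet(\pr v)\eqdef\True$.

\paragraph*{The invariant}
We use a ghost map for $T$, a growing map for $\theta$ with witnesses $\kw{name}(\alpha,\pr w)$, and a growing set for $E$ with witnesses $\kw{exp}(\pr v,\varphi)$.
Let $\kw{auth}(T,\theta,E)$ be their authoritative parts, and define
\begin{align*}
\kw{Know}(\eta)&\eqdef\Sep_{\alpha\in\dom\eta}\kw{name}(\alpha,\eta\alpha)*\sem{\varphi_\alpha}(\eta\alpha)\\
\kw{Pos}(G,\theta)&\eqdef(\dom\theta=N)*\kw{auth}(T,\theta,E)*\kw{heap}(\theta\pr h)*\Sep_{c\in S}\kw{reg}(c)\\
M&\eqdef\boxed{\exists G,\theta.\ (G\text{ is reachable})*\kw{Pos}(G,\theta)*\kw{Know}(\theta)}^{\,\mathcal N''}
\end{align*}
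with a new name space $\mathcal N''$.
The assertion $\kw{Pos}$ is timeless, and $\kw{Know}$ is persistent.
Together, $\kw{Know}(\eta)$ and $\kw{Pos}(G,\theta)$ imply $\eta\subseteq\theta$.
For a map $g$ from a set of cells $R\supseteq S_0$ to pairs of values, let
\[ \kw{Res}(G,\theta,g)\eqdef\kw{Pos}(G,\theta)*\later\kw{Know}(\theta)*\kw{regs}(R)*\Sep_{c\in R}\big(c_1\mapsto_1g(c)_1*c_2\mapsto_2g(c)_2\big). \]
Opening $J$ and $M$ gives $\kw{Res}(G,\theta,g)$ for a reachable $G$, and $\later\sem{\rho_c}(g(c))$ for all $c\in R$.
Any resources of this form suffice to close them.

\paragraph*{The induction hypotheses}
We prove one statement about threads and one about exported functions.
In both, $\eta$ ranges over the maps that are defined on all the names involved:
\begin{align*}
P(\pr e)&\eqdef\always\forall t,\kappa,\eta.\ \kw{Know}(\eta)*t\hookrightarrow\kw{run}(\pr e,\kappa)\wand\dwp{\eta\pr e}{\sem\kappa}\\
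F(\pr v,\varphi)&\eqdef\always\forall\eta.\ \kw{Know}(\eta)*\kw{exp}(\pr v,\varphi)\wand\sem\varphi(\eta\pr v).
\end{align*}
We write $P$ and $F$ for their universal closures.
Each thread carries the specifications of its own names, because $M$ provides them only under $\later$.
Substitution preserves fitting, so \eqref{eq:leaves} gives:
\begin{itemize}
\item[($\dagger$)] If $\pr v$ fits $\rho$ and has its names in $\dom\eta$, then $\sem\rho(\eta\pr v)$ follows from $\kw{Know}(\eta)$, from $\kw{reg}$ for its cell leaves, and from $\kw{exp}$ and $F(\cdot,\cdot)$ for its function leaves.
\end{itemize}

\begin{lemma}[Import]
\label{lem:import}
Given $\later\sem\rho(\pr w)$, we can update $\kw{Res}(G,\theta,g)$ to $\kw{Res}(G',\theta',g)$, where $\theta'\supseteq\theta$ and $G'$ arises from $G$ by importing at $\rho$ a pattern $\pr a$ with $\theta'\pr a=\pr w$.
Given $\sem\rho(\pr w)$ itself, we also obtain $\kw{Know}(\theta'\setminus\theta)$.
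\end{lemma}
\begin{proof}
By \eqref{eq:leaves} and timelessness, $\pr w$ fits $\rho$ and we have $\kw{reg}$ for its cell leaves.
Obtain $\pr a$ by replacing each function leaf with a fresh name, and let $\theta'$ map that name to the replaced pair.
The enlarged $S$ is a subset of $R$.
We own the private heaps and all the cells of $R$ separately, so $G'$ is separated.
The specifications of the new names come from \eqref{eq:leaves}, with or without $\later$.
\end{proof}

This lemma is where we need the interpretation of references to be timeless.

\begin{lemma}[Export]
\label{lem:export}
Suppose that exporting $\pr v$ at $\rho$ within a play turns $G$ into $G'$.
Given $\later F$, we can update $\kw{Res}(G,\theta,g)$ to $\kw{Res}(G',\theta,g')$ with $g'\supseteq g$.
We also obtain $\later\sem{\rho_c}(g'(c))$ for each new cell $c$, and the witnesses $\kw{reg}$ and $\kw{exp}$ for all leaves of $\pr v$.
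\end{lemma}
\begin{proof}
Add the new functions to $E$ and the new cells to $R$.
These cells were private, so they were not in $R$, and we can move their points-to assertions out of $\kw{heap}(\theta\pr h)$.
The former contents $\pr u$ of a new cell $c$ were exported as well.
So they fit $\rho_c$, and we have the witnesses for their leaves.
Now ($\dagger$), applied under $\later$ with $\eta=\theta$, gives $\later\sem{\rho_c}(\theta\pr u)$.
\end{proof}

\begin{lemma}[Call]
\label{lem:call}
Given $J$ and $M$, the assertion $F(\pr v,\rho\to\rho')$ follows from $P(\pr v\,\pr a)$ for all patterns $\pr a$ of type $\rho$.
\end{lemma}
\begin{proof}
Assume $\kw{Know}(\eta)$ and $\kw{exp}(\pr v,\rho\to\rho')$.
All assumptions are persistent, so it suffices to take $\pr w$ with $\sem\rho(\pr w)$ and prove $\dwp{((\eta\pr v)\,\pr w)}{\sem{\rho'}}$.
Open $J$ and $M$, and play \textsc{call}, using Lemma~\ref{lem:import} and allocating a token for the new entry.
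Close the invariants, and apply $P(\pr v\,\pr a)$ to $\eta$ extended with the new names.
\end{proof}

\begin{lemma}
\label{lem:threads}
$J*M\vdash P$.
\end{lemma}
\begin{proof}
By L\"ob induction we may assume $\later P$.
Lemma~\ref{lem:call} then gives $\later F$.
We treat the forms of $\pr e$ in an order that makes $F$ available before it is needed.

\emph{1) Mismatched pairs.}
Opening $M$ shows that the entry occurs in a reachable position.
Then \textsc{mismatch} gives a failing play, a contradiction.

\emph{2) Internal pairs.}
Apply \textsc{step}, and open $J$ and $M$.
We play \textsc{reduce}.
By Lemma~\ref{lem:import}, import the actual contents $g(c)$ of every $c\in S^\circ$, and write $\theta$ for the extended map.
Then $\eta\pr e=\theta\pr e$.
On side $k$ we own the heap $\theta(h_k\uplus s_k)$ and the cells of $R\setminus S^\circ$, and we supply all of this to \textsc{step}.

The move does not fail, so $e_k$ is reducible in $h_k\uplus s_k$.
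By Lemma~\ref{lem:names}(1) and locality, $\theta\pr e$ is reducible in the supplied heaps, and its free steps are images of steps that allocate outside the cells of $R$.
Since $S\subseteq R$, these steps are legal choices in the move.
Hence both sides fork equally many threads, and all exports succeed.

The $\later$ in \textsc{step} now gives us $P$, $F$ and $\kw{Know}(\theta)$.
Update the ghost map for $T$, and perform the exports by Lemma~\ref{lem:export}.
By ($\dagger$), the new contents of each $c\in S^\circ$ are related at $\rho_c$.
The other cells that were already registered are unchanged.
Close the invariants, and apply $P$ with $\eta=\theta$ to the continuation and to the forked thread.

\emph{3) Callbacks, given some instances of $F$.}
Let $\varphi_\alpha=\rho\to\rho'$.
We show that $P(\pr K[\alpha\,\pr v])$ follows from $F(\cdot,\cdot)$ for the function leaves of $\pr v$ at $\rho$.
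Open $J$ and $M$, and play \textsc{callback}.
The move does not fail, so $\pr v$ fits $\rho$.
Use Lemma~\ref{lem:export} and close the invariants, keeping the token for the waiting entry.
By ($\dagger$) we have $\sem\rho(\eta\pr v)$.
The specification of $\alpha$ in $\kw{Know}(\eta)$ then gives $\dwp{((\eta\alpha)\,(\eta\pr v))}{\sem{\rho'}}$.

Applications are not values.
So by the bind rule and \textsc{later}, with $Q=P$, it remains to prove $\dwp{(\eta\pr K)[\pr w]}{\sem\kappa}$ from $P$, $\sem{\rho'}(\pr w)$ and the token.
Open the invariants, play \textsc{resume} using Lemma~\ref{lem:import}, and close them.
Apply $P$ to $\eta$ extended with the new names.

\emph{4) All instances of $F$.}
Let the \emph{rank} of $(\pr v,\varphi)$ be $|\varphi|+|\varphi_\alpha|$ if $\pr v=(\alpha,\alpha)$ for a name $\alpha$, and $0$ otherwise.
Here $|\cdot|$ is the size of a type.
We prove $F(\pr v,\varphi)$ by induction on the rank.
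By Lemma~\ref{lem:call}, it suffices to prove $P(\pr v\,\pr a)$ for each pattern $\pr a$ of the argument type of $\varphi$.

At rank $0$, the pair $\pr v\,\pr a$ is mismatched or internal, so (1) or (2) applies.
Otherwise it is a callback to $\alpha$.
By (3), we need $F(\pr u,\psi)$ for the function leaves $(\pr u,\psi)$ of $\pr a$ at the argument type of $\varphi_\alpha$.
Here $\psi$ is a proper subterm of $\varphi_\alpha$.
If $\pr u=(\beta,\beta)$, then $\beta$ is a name of the pattern, so $\varphi_\beta$ is a proper subterm of $\varphi$.
Hence every such leaf has smaller rank.

\emph{5) Callbacks and values.}
By (3) and (4), $P$ holds for all callbacks.
For a pair of values, open the invariants, play \textsc{return} using Lemma~\ref{lem:export}, and close them.
The postcondition is trivial if $\kappa=\bullet$, and follows from ($\dagger$) and (4) otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:derive}]
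Assume $J$ and $\sem\Gamma(\gamma)$.
Allocate the ghost state for the position with $S=S_0$ and all other components empty.
Open $J$, import $\gamma(x)$ for each variable $x$ by Lemma~\ref{lem:import}, and close $J$.
Adding the entry $\kw{run}(\pr e,\tau)$ gives an initial position $G$ with $\theta\pr e=(\gamma_1e,\gamma_2e)$.
We own $\kw{Pos}(G,\theta)$, $\kw{Know}(\theta)$ and the token of the entry.
Allocate $M$, and apply Lemma~\ref{lem:threads} with $\eta=\theta$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
\label{rem:compare}
Our convention on comparisons is used only in Lemma~\ref{lem:names}, so Theorem~\ref{thm:prog} does not depend on it.
If comparing a closure with a literal returns $\kw{false}$ instead, that lemma holds for substitutions by closures.
Theorem~\ref{thm:main} then holds once we require the values in the clause for arrows to be closures, and those that fit an arrow type to be closures or names.
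This requirement is timeless, and in Lemma~\ref{lem:tests}(1) the client tests it by applying the value to a default.
\end{remark}

\section{Related work}

\subsection{Logics for non-interference}
Double weakest preconditions, their soundness argument, and every clause of our logical relation except the one for references are due to Frumin \emph{et al.}~\cite{FKB}.
SecCSL~\cite{SecCSL}, CommCSL~\cite{CommCSL} and the logical relation of Gregersen \emph{et al.}~\cite{GBTB} come with soundness theorems for other security conditions.
Hyper Hoare Logic~\cite{HHL} is complete for hyperproperties, including non-interference, of sequential first-order programs.
Sabelfeld~\cite{Sab} justified strong security by its relation to compositionality and scheduler independence.
The last part of Theorem~\ref{thm:prog} is in the same spirit: it identifies the environments that a proof under $I^1$ has to tolerate.

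\subsection{Completeness in Iris}
Recording the reachable states in auxiliary state goes back to Owicki~\cite{Owicki}.
Hostert \emph{et al.}~\cite{Hostert} gave the first completeness method for Iris-based logics, and the invariant with a ghost thread pool in Lemma~\ref{lem:progcomplete} follows their approach.
Zhang, Gregersen and Tassarotti~\cite{ZGT} proved that linearizable data structures have logically atomic specifications.
They also describe the clients of a library by an adversarial transition system, in which clients send requests and receive responses.
In Theorem~\ref{thm:main} the module additionally calls unknown functions and shares higher-order memory with its client.
The hypothesis is also restricted to syntactically typed clients.
We know of no earlier completeness theorem for semantic typing in a logic for concurrent higher-order non-interference with shared memory.

\subsection{Logical relations and games}
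Logical relations are often made complete by closing them under tests by continuations~\cite{PS,DNB}.
We use no such closure: functions and expressions keep their direct interpretation by $\kw{dwp}$.
The set $R$ is a relational form of the store typings used in syntactic proofs of type safety~\cite{Harper}.

Representing unknown functions by names, tracking which locations have been disclosed, and building a context from a trace are ideas from trace semantics and operational game semantics.
We follow Jeffrey and Rathke~\cite{JR}, Laird~\cite{Laird}, and Ghica and Tzevelekos~\cite{GT}.
Our game runs two copies of an untyped module in lock-step, and \S\ref{sec:derive} turns its set of reachable positions into a derivation.

\section{Conclusions and future work}

We have strengthened the soundness theorem of SeLoC to an equivalence, both for programs and for modules.
With half ownership of the outputs, the logic proves exactly the non-interfering programs.
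With a store typing for references, it assigns a type to exactly those modules that no well-typed client can attack.

Our results cover the language and types presented in the text of~\cite{FKB}.
They do not cover the arrays of its Coq development, where pointer arithmetic invalidates the renaming argument of Lemma~\ref{lem:rename}.
We also leave open recursive and polymorphic types, for which the inductions on types in Lemmas~\ref{lem:tests} and~\ref{lem:threads} would have to be replaced.

\end{document}
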